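\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Second-Order Hamilton-Jacobi-Bellman Equations with Unbounded Costs: Non-Uniqueness and Sharp Conditions for Comparison}
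\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the comparison principle for second-order Hamilton-Jacobi-Bellman equations on $\bR^d$ with an unbounded cost functional. For first-order equations, Kraaij and Schlottke showed that continuity estimates are needed only on compact sets of controls, and they suggested that this extends to second order.

We show that it does not. In every dimension $d\ge3$ we construct a smooth, convex and uniformly elliptic equation with two bounded viscosity solutions and no bounded classical solution. The phenomenon occurs for a scalar control with quadratic cost, where it produces a Lavrentiev gap in a non-degenerate stochastic control problem.

The examples are sharp. For convex, uniformly elliptic Hamiltonians, comparison always holds if $d\le2$. If $d\ge3$, a bound $|\nabla_x\cH(x,M)|\le C(1+|M|)^\gamma$ implies comparison and Evans-Krylov regularity if and only if $\gamma\le3/2$. We also obtain the optimal exponent for degenerate equations, with costs that may be discontinuous Donsker-Varadhan functionals.

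\smallskip
\noindent\textbf{MSC2020:} 49L25, 35B51, 35J60, 93E20
\end{abstract}

\section{Introduction and aim of this paper}

The aim of this paper is to decide when the comparison principle holds for
\begin{equation}\label{HJB}
f(x)-\lambda\,\cH\bigl(x,\nabla f(x),\nabla^2f(x)\bigr)=h(x),\qquad x\in\bR^d.\tag{HJB}
\end{equation}
Here $\lambda>0$, the function $h$ is bounded and continuous, and $\cH$ is convex in the derivatives. The main case is
\begin{equation}\label{eq:H}
\begin{aligned}
\cH(x,p,M)&=\sup_{\theta\in\Theta}\bigl[\Lambda(x,p,M,\theta)-\cI(x,\theta)\bigr],\\
\Lambda(x,p,M,\theta)&=\tr\bigl(a(x,\theta)M\bigr)+\ip{b(x,\theta)}{p},
\end{aligned}
\end{equation}
where $a=\sigma\sigma^T$ and the cost $\cI\ge0$ has compact sublevel sets.

\smallskip

For first-order equations, a coercive Hamiltonian needs no modulus of continuity in $x$ that is uniform in the momentum. Kraaij and Schlottke \cite{KS} proved a counterpart of this fact for the control variable. Their bootstrap argument confines the relevant controls to a compact set, so that regularity of $\Lambda$ and $\cI$ in $x$ is needed only on sublevel sets of the cost. See \cite{DCK} for an extension. In \cite[Section 1 and Remark 5.4]{KS} they expressed the belief that the method could apply to second-order equations, and asked for a version of the results of Da Lio and Ley \cite{DLL} with the same freedom in $\cI$.

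\smallskip

The second-order analogue of coercivity is uniform ellipticity. The most favourable case of their question is therefore a basic question about viscosity solutions:

\begin{quote}
\emph{Does the comparison principle hold for every continuous, convex and uniformly elliptic Hamiltonian?}
\end{quote}

The classical results all involve some uniformity in the control.
\begin{enumerate}[(I)]
\item If the matrices $a(\cdot,\theta)$ are equicontinuous over all $\theta$, uniqueness follows from the Evans-Krylov theorem and Caffarelli's $W^{2,p}$ estimates, see \cite{CC,CCKS}.
\item Without convexity, it is enough that the matrices are uniformly H\"older continuous with an exponent near $1/2$ \cite{IL,JS,Kr14}. For degenerate equations one asks that $\sigma$ is Lipschitz \cite{CIL}, see also \cite{DFKN}.
\item For merely continuous equations, Crandall, Kocan, Lions and \'Swi\k{e}ch \cite{CKLS} constructed a maximal and a minimal solution, leaving open whether they agree.
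\end{enumerate}
In the other direction, Nadirashvili \cite{Na} and Safonov \cite{Sa} showed that uniqueness fails for linear equations with \emph{discontinuous} coefficients in dimension $d\ge3$. See \cite{CPP} for Bellman equations with measurable coefficients.

\smallskip

Our main result is that the answer to the question is negative in every dimension $d\ge3$, even for $\cH\in C^\infty$. We are not aware of an earlier example in which $\cH$ is continuous, convex and uniformly elliptic. One of our examples has the form
\begin{equation}\label{eq:quadratic}
\cH(x,M)=\sup_{\theta\in\bR}\bigl[\tr\bigl(a(x,\theta)M\bigr)-\theta^2\bigr]
\end{equation}
with $a$ smooth, bounded and uniformly positive definite. On every compact set of controls this is a classical problem with a unique $C^2$ solution.

\smallskip

\textbf{Sketch of the construction}

\smallskip

We work near a Cantor set $\Sigma\subseteq\bR^3$. The Laplacian is available at no cost. A second operator $\tr(A(x)\nabla^2)$, smooth outside $\Sigma$, is available at a cost that diverges at $\Sigma$. This divergence makes $\cH$ continuous.

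We construct two functions $U$ and $W$. The first satisfies $\tr(A\nabla^2U)=0$ and is superharmonic, so it is a supersolution. Superharmonicity is the price of convexity, and it has no counterpart in the linear examples. The second satisfies $\tr(A\nabla^2W)>0$ outside $\Sigma$, with enough room to pay the cost, and yet has an interior maximum. Moreover, $U$ is so rough that $W+10U$ cannot be touched from above on $\Sigma$. Then $W+10U$ is a subsolution, and it cannot be compared with $10U$.

The matrix $A$ exists as soon as $\nabla^2U$ is indefinite and $\nabla^2(W-sU)$ has a positive eigenvalue for every $s\in\bR$. We start from a cube in which the last property fails for an interval of values of $s$. By a small perturbation we confine the failure to finitely many tiny cubes, in each of which the interval is shorter by a factor $9/10$. Then we iterate. The perturbation combines three ingredients:
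\begin{enumerate}[(i)]
\item Logarithmic potentials move the mass of $-\Delta U$ into thin tubes. This reduces the length scale at almost no loss of amplitude, and gives the sharp exponents.
\item A planar laminate inside each tube splits the interval of $s$ into two shorter ones.
\item Thin layers, in which $W$ is very convex in one direction, cover all transition regions.
\end{enumerate}
Laminates are a standard tool of convex integration \cite{MS}. For other irregular solutions of linear equations in non-divergence form, see \cite{AFS,LST}.

\smallskip

\textbf{Summary and overview of the paper}

\smallskip

We complement the examples with positive results, which use known methods and show that the examples are optimal in three respects.
\begin{itemize}
\item The dimension cannot be lowered.
\item Comparison holds if the Lipschitz constant of $\sigma(\cdot,\theta)$ grows like the square root of the cost, and no larger power can be allowed.
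\item The Evans-Krylov theorem holds if $|\nabla_x\cH|\le C(1+|M|)^{3/2}$, and no larger power can be allowed.
\end{itemize}
Section \ref{sec:results} contains the statements. In Section \ref{sec:comparison} we prove the positive results, and in Section \ref{sec:existence} we treat extremal solutions and the control problem. The counterexamples are constructed in Section \ref{sec:examples}.

\section{Main Results}\label{sec:results}

We fix notation in Section \ref{sec:prelim} and state the theorems in Section \ref{sec:main}. The assumptions on $\Lambda$ and $\cI$ are collected in Section \ref{sec:assumptions}.

\subsection{Preliminaries}\label{sec:prelim}

Let $\bS^d$ be the space of symmetric matrices with the operator norm. We write $A:M=\tr(AM)$, and $\lmax(M)$ for the largest eigenvalue. As in \cite{KS}, the space of controls $\Theta$ is Polish.

\begin{definition}[Viscosity solutions and comparison principle]
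A bounded upper semi-continuous function $u$ is a \emph{subsolution} of \eqref{HJB} if
\[u(x)-\lambda\cH(x,\nabla\phi(x),\nabla^2\phi(x))\le h(x)\]
whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x$. \emph{Supersolutions} are defined symmetrically, and a \emph{solution} is a function that is both. The \emph{comparison principle} holds if every subsolution lies below every supersolution.
\end{definition}

\begin{definition}[Uniform ellipticity]
For $K\ge1$ set
\[\cP_K(p,M)=K|p|+\max\{A:M\mid K^{-1}\Id\le A\le K\,\Id\}.\]
We call $\cH$ \emph{uniformly elliptic} if it is continuous, $\cH(\cdot,0,0)=0$, and for some $K$
\[\cH(x,p,M)-\cH(x,p',M')\le\cP_K(p-p',M-M')\]
for all values of the arguments. We call $\cH$ \emph{convex} if it is convex in $(p,M)$.
\end{definition}

\begin{remark}\label{rem:classical}
If $\cH$ is uniformly elliptic, a subsolution $u$ lies below a supersolution $v$ as soon as one of them is $C^2$. To see this, test at a maximum of $u-v-\varepsilon\Upsilon_0$, where $\Upsilon_0(x)=(1+|x|^2)^{1/2}$.
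\end{remark}

\subsection{Main results: non-uniqueness and comparison}\label{sec:main}

\begin{theorem}[Non-uniqueness]\label{thm:failure}
Let $d\ge3$ and $\varepsilon>0$. Each of the three classes below contains a convex, uniformly elliptic Hamiltonian $\cH(x,M)$ with the following property. For every sufficiently small $\lambda>0$ there is $h\in C_b^\infty(\bR^d)$ for which \eqref{HJB} has two distinct viscosity solutions, and no bounded $C^2$ solution.
\begin{enumerate}[(a)]
\item Hamiltonians \eqref{eq:quadratic} in which $a$ is smooth, bounded and uniformly positive definite, and $\sigma=a^{1/2}$ satisfies
\[|\sigma(x,\theta)-\sigma(y,\theta)|^2\le C(1+\theta^2)^{1+\varepsilon}|x-y|^2.\]
\item Hamiltonians \eqref{eq:H} satisfying Assumption \ref{ass:basic}, in which $b=0$, the matrix $a$ does not depend on $x$, and $\cI:\bR^d\times\Theta\to[0,\infty]$ is continuous.
\item Hamiltonians $\cH\in C^\infty(\bR^d\times\bS^d)$ with $|\nabla_x\cH(x,M)|\le C(1+|M|)^{3/2+\varepsilon}$.
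\end{enumerate}
\end{theorem}

\begin{theorem}[Comparison principle]\label{thm:comparison}
The comparison principle holds for all $\lambda>0$ and $h\in C_b(\bR^d)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\cH$ is given by \eqref{eq:H}, and Assumptions \ref{ass:basic} and \ref{ass:structure} hold. The matrix $a$ may be degenerate.
\item $d\le2$, and $\cH$ is convex and uniformly elliptic.
\item $\cH=\cH(x,M)$ is convex and uniformly elliptic, and
\[|\cH(x,M)-\cH(y,M)|\le C|x-y|(1+|M|)^{3/2}.\]
In this case the solution is $C^2$ whenever $h$ is locally Lipschitz.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the first-order theory]
In classes (a) and (b) of Theorem \ref{thm:failure}, the cost satisfies all five conditions of \cite[Assumption 2.15]{KS}. The last two follow from continuity of $\cI$ and compactness of its sublevel sets. The operators $\Lambda(\cdot,\theta)$ satisfy the structure condition of \cite{CIL} uniformly on compact sets of controls.

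For the quadratic Hamiltonians $\ip{a(x,\theta)p}{p}$, the growth condition ($\Lambda$4) of \cite{KS} says that $a(x,\theta_1)\le Ca(x,\theta_2)$. Our examples satisfy this as well. They do not satisfy ($\Lambda$4) with $p$ literally replaced by $M$, which would force all the matrices $a(x,\cdot)$ to be proportional.
\end{remark}

The non-uniqueness is visible in the control problem behind \eqref{eq:quadratic}. A \emph{relaxed control} from $x$ consists of a continuous adapted process $X$ with $X_0=x$ and progressively measurable probability measures $m_t$ on $\bR$, such that
\[\phi(X_t)-\int_0^t\!\!\int a(X_s,\theta):\nabla^2\phi(X_s)\,m_s(\dd\theta)\,\dd s\]
is a martingale for all $\phi\in C_c^\infty(\bR^d)$. Its payoff is
\[\mathbb E\int_0^\infty e^{-t/\lambda}\Bigl[\lambda^{-1}h(X_t)-\int\theta^2\,m_t(\dd\theta)\Bigr]\dd t.\]
It is \emph{bounded} if all $m_t$ are supported in one deterministic bounded set.

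\begin{corollary}[Lavrentiev gap]\label{cor:gap}
For $a$, $\lambda$ and $h$ as in Theorem \ref{thm:failure}(a), there is a point $x$ at which the supremum of the payoff over bounded relaxed controls is strictly smaller than the supremum over all relaxed controls.
\end{corollary}

\subsection{Assumptions}\label{sec:assumptions}

The first assumption is qualitative. It implies that $\cH$ is continuous and that the supremum in \eqref{eq:H} is attained, see Appendix \ref{app:regularity}.

\begin{assumption}\label{ass:basic}
The functions $\sigma$, $b$ and $\cI:\bR^d\times\Theta\to[0,\infty]$ satisfy the following for every compact $E\subseteq\bR^d$.
\begin{enumerate}[label=(A\arabic*)]
\item $\cI$ is lower semi-continuous, and each $\cI(\cdot,\theta)$ is continuous into $[0,\infty]$.
\item Each $\cI(x,\cdot)$ has a zero, and $\bigcup_{x\in E}\{\theta\mid\cI(x,\theta)\le c\}$ is compact for all $c$.
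\item $\sigma$ and $b$ are continuous. For each $\varepsilon>0$ there is $C$ with $|\sigma|^2+|b|\le\varepsilon\cI+C$ on $E\times\Theta$.
\item There is a non-negative $\Upsilon\in C^2(\bR^d)$ with compact sublevel sets such that $C_\Upsilon:=\sup_x\cH(x,\nabla\Upsilon(x),\nabla^2\Upsilon(x))<\infty$.
\end{enumerate}
\end{assumption}

The second assumption limits how fast regularity in $x$ may deteriorate as the cost grows.

\begin{assumption}\label{ass:structure}
For every compact $E$ there are a constant $C$ and a modulus of continuity $\omega_E$ such that the following hold for $x,y\in E$ whenever $\cI(x,\theta)<\infty$.
\begin{enumerate}[label=(S\arabic*)]
\item Both $|\sigma(x,\theta)-\sigma(y,\theta)|^2$ and $\ip{b(x,\theta)-b(y,\theta)}{x-y}$ are at most $C(1+\cI(x,\theta))|x-y|^2$.
\item $\cI(y,\theta)\le\cI(x,\theta)+\omega_E(|x-y|)(1+\cI(x,\theta))$.
\end{enumerate}
\end{assumption}

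By Theorem \ref{thm:failure}(a), the power of $1+\cI$ in (S1) cannot be raised. By Theorem \ref{thm:failure}(b), condition (S2) cannot be replaced by equicontinuity on sublevel sets. Both Donsker-Varadhan functionals of \cite{KS} satisfy (S2), see Appendix \ref{app:DV}.

\section{The comparison principle}\label{sec:comparison}

In this section we prove Theorem \ref{theorem:dummy}\label{theorem:dummy-anchor}%
\makeatletter\def\@currentlabel{\ref{thm:comparison}}\makeatother\label{theorem:dummy}.
In parts (b) and (c) we use the maximal and minimal solutions $\overline f$ and $\underline f$ of Proposition \ref{prop:extremal} below.

\subsection{Degenerate equations}

As in \cite{DLL}, we use convexity by multiplying one of the two functions by a constant close to $1$. This leaves a small multiple of the cost, which absorbs the errors.

\begin{proof}[Proof of Theorem \ref{thm:comparison}(a)]
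Let $u$ be a subsolution and $v$ a supersolution. Fix $\varepsilon\in(0,1/2)$ and set $v_\varepsilon=(1-2\varepsilon)v+\varepsilon\Upsilon$. For $\alpha\ge1$ let $(x,y)$ maximize $u(x)-v_\varepsilon(y)-\frac\alpha2|x-y|^2$. These points stay in a compact set, and $\alpha|x-y|^2\to0$ as $\alpha\to\infty$.

Put $p=\alpha(x-y)$. By \cite[Theorem 3.2]{CIL} there are a limiting superjet $(p,X)$ of $u$ at $x$ and a limiting subjet $(p,Y)$ of $v_\varepsilon$ at $y$ with $\ip{X\xi}{\xi}-\ip{Y\zeta}{\zeta}\le3\alpha|\xi-\zeta|^2$ for all $\xi,\zeta$. Let $\theta$ be optimal in $\cH(x,p,X)$. The sub- and supersolution properties, the linearity of $\Lambda$ and (A4) give
\begin{align*}
\lambda^{-1}(u-h)(x)&\le\Lambda(x,p,X,\theta)-\cI(x,\theta),\\
\Lambda(y,p,Y,\theta)&\le(1-2\varepsilon)\lambda^{-1}(v-h)(y)+\varepsilon C_\Upsilon+(1-\varepsilon)\cI(y,\theta).
\end{align*}
By (S1), the two values of $\Lambda$ satisfy
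\[\Lambda(x,p,X,\theta)-\Lambda(y,p,Y,\theta)\le C\alpha|x-y|^2(1+\cI(x,\theta)).\]
Using (S2), we obtain as $\alpha\to\infty$ that
\[u(x)-(1-2\varepsilon)v(y)\le2\varepsilon\|h\|_\infty+\lambda\varepsilon C_\Upsilon+o(1)+\bigl(o(1)-\lambda\varepsilon\bigr)\cI(x,\theta).\]
The last term is eventually non-positive. Hence $u-v_\varepsilon\le2\varepsilon\|h\|_\infty+\lambda\varepsilon C_\Upsilon$ everywhere, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Equations in the plane}

\begin{proof}[Proof of Theorem \ref{thm:comparison}(b)]
By adding a dummy variable we may take $d=2$. Mollify $\cH$ and $h$ in $x$. The mollified Hamiltonians are convex, have the same ellipticity constant, and have $x$-derivatives of linear growth in $(p,M)$. By the Evans-Krylov theory, the corresponding equations have classical solutions $f_j$ with $|f_j|\le\|h\|_\infty$.

Each $f_j$ solves a linear uniformly elliptic equation whose coefficients and right-hand side are bounded uniformly in $j$. In the plane, this bounds $f_j$ in $W^{2,2}_{\rm loc}$ \cite{Ta}. A subsequence therefore converges locally uniformly to a viscosity solution $f\in W^{2,2}_{\rm loc}$. This function is twice differentiable, and solves the equation, almost everywhere.

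For continuous, uniformly elliptic equations, a continuous viscosity solution is an $L^d$-viscosity solution, that is, it may be tested with functions in $W^{2,d}_{\rm loc}$ \cite[Proposition 2.9]{CCKS}. Testing $\overline f$ with $f+\varepsilon\Upsilon_0$ and $\underline f$ with $f-\varepsilon\Upsilon_0$, we find $\overline f\le f\le\underline f$.
\end{proof}

\subsection{The Evans-Krylov theorem at the critical growth}

We follow Caffarelli's iteration \cite[Chapter 8]{CC}. The exponent $3/2$ is the one preserved by the rescaling $f\mapsto f(R\,\cdot)$, and the H\"older estimate provides the initial smallness.

\begin{proof}[Proof of Theorem \ref{thm:comparison}(c)]
Let $h$ be locally Lipschitz and let $f$ be a solution. By the Krylov-Safonov estimate, $f\in C^\kappa_{\rm loc}$ for some $\kappa\in(0,1)$. All operators below are convex in $M$ and have the ellipticity constants of $\cH$.

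\smallskip
\underline{\emph{Step 1}}: There are $\gamma\in(0,\kappa)$, $t\in(0,1/2)$, $C_0$ and $\varepsilon>0$ with the following property. Suppose that $F(0,0)=0$, that $|F(x,M)-F(0,M)|\le\varepsilon(1+|M|)^{3/2}$, and that $F(x,\nabla^2w)=0$ and $|w|\le1$ in $B_1$. Then $|w-P|\le t^{2+\gamma}$ in $B_t$ for a quadratic polynomial $P$ with coefficients bounded by $C_0$ and $F(0,\nabla^2P)=0$.

Indeed, along a sequence with $\varepsilon\to0$, a subsequence of the $w$ converges locally uniformly to a solution of a convex equation that does not depend on $x$. By the Evans-Krylov estimate \cite[Theorem 6.6]{CC}, the Taylor polynomial of the limit has error at most $t^{2+\gamma}/2$ in $B_t$, for suitable universal $\gamma$ and $t$. Adding $o(1)|x|^2$ to it restores $F(0,\nabla^2P)=0$.

\smallskip
\underline{\emph{Step 2}}: Fix $x_0$. Set $F_*(x,M)=\cH(x,M)+\lambda^{-1}(h-f)(x)$, and choose $c$ with $F_*(x_0,c\,\Id)=0$. For a large constant $C_1$ and small $R$, put
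\begin{align*}
w(x)&=\frac{f(x_0+Rx)-f(x_0)-\frac c2R^2|x|^2}{C_1R^\kappa},\\
F(x,M)&=\frac{R^{2-\kappa}}{C_1}F_*\bigl(x_0+Rx,\;C_1R^{\kappa-2}M+c\,\Id\bigr).
\end{align*}
Then $|w|\le1$ and $F(x,\nabla^2w)=0$ in $B_1$, and
\[|F(x,M)-F(0,M)|\le CR^{\kappa/2}|x|^\kappa(1+|M|)^{3/2}.\]
Starting from $P_0=0$, apply Step 1 successively to the functions $t^{-k(2+\gamma)}(w-P_k)(t^kx)$ and the operators $t^{-k\gamma}F(t^kx,t^{k\gamma}M+\nabla^2P_k)$. The matrices $\nabla^2P_k$ stay bounded and $\gamma<\kappa$, so the hypothesis of Step 1 holds for all $k$ if $R$ is small. Thus $f$ has a second-order expansion at $x_0$ with error $O(|x-x_0|^{2+\gamma})$, locally uniformly in $x_0$. Hence $f\in C^{2,\gamma}_{\rm loc}$.

Solutions exist by Proposition \ref{prop:extremal}, so comparison follows from Remark \ref{rem:classical}. It extends to $h\in C_b(\bR^d)$ by uniform approximation with locally Lipschitz functions.
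\end{proof}

\section{Existence of viscosity solutions}\label{sec:existence}

The next statement is a whole-space version of a result of \cite{CKLS}. We prove it with the cut-off equations used in \cite{Kr14}.

\begin{proposition}[Extremal solutions]\label{prop:extremal}
Let $\cH$ be uniformly elliptic. Then \eqref{HJB} has a solution $\overline f$ above all subsolutions and a solution $\underline f$ below all supersolutions.
\end{proposition}

\begin{proof}
The Hamiltonian $\cH^k=\max\{\cH,\cP_{2K}-k\}$ does not depend on $x$ when $|p|+|M|$ is large. It is therefore locally uniformly continuous in $x$, uniformly in $(p,M)$. The standard comparison argument and Perron's method \cite{CIL} give a solution $f^k$ with $|f^k|\le\|h\|_\infty$. As $\cH^k\ge\cH$, it lies above all subsolutions of \eqref{HJB}. The $f^k$ are locally equicontinuous by the Krylov-Safonov estimate, and $\cH^k\to\cH$ locally uniformly. Any limit point serves as $\overline f$. The construction of $\underline f$ is symmetric.
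\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
By Theorem \ref{thm:failure} there is $x$ with $\underline f(x)<\overline f(x)$.

With the controls restricted to $|\theta|\le k$, the equation has a bounded classical solution $f_k$. It is a subsolution of \eqref{HJB}, so $f_k\le\underline f$ by Remark \ref{rem:classical}. By It\^o's formula, bounded relaxed controls have payoff at most $\underline f(x)$.

Let $K^{-1}\Id\le a\le K\,\Id$. Enlarge the restricted problem by allowing every diffusion matrix in this range at cost $k^2$. Its Hamiltonian dominates $\cH$, so its classical solution lies above $\overline f$. A measurable optimal feedback has a weak solution \cite[Section 2.6]{Kr80}, with payoff at least $\overline f(x)$. The expected discounted cost is at most $2\|h\|_\infty$. In a bounded time interval, the additional controls are thus used for an expected time $O(k^{-2})$. Record them as $\theta=0$. The laws of the pairs $(X,m)$ are tight, and the error in the martingale property tends to zero. Since $a$ is bounded and continuous and the cost is lower semi-continuous, every limit point is a relaxed control with payoff at least $\overline f(x)$.
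\end{proof}

\section{Examples of Hamiltonians without comparison}\label{sec:examples}

In this section we prove Theorem \ref{thm:failure}. We first deduce it from the following proposition, whose proof occupies Sections \ref{sec:planar} to \ref{sec:iteration}. Write $Q_0=[0,1]^3$.

\begin{proposition}\label{prop:pair}
Let $\nu\in(0,1)$. There are a non-empty compact set $\Sigma$ in the interior of $Q_0$, functions $U,W\in C(Q_0)\cap C^\infty(Q_0\setminus\Sigma)$ and a smooth map $A:Q_0\setminus\Sigma\to\bS^3$ with the following properties, where $D=\min\{\operatorname{dist}(\cdot,\Sigma),1\}$.
\begin{enumerate}[(i)]
\item $C^{-1}\Id\le A\le C\,\Id$ and $|\nabla A|\le C/D$.
\item $A:\nabla^2U=0$ and $A:\nabla^2W\ge C^{-1}D^{\nu-2}$ on $Q_0\setminus\Sigma$.
\item $U$ is superharmonic in the interior of $Q_0$.
\item No $C^2$ function touches $W+10U$ from above at a point of $\Sigma$.
\item $\max_{Q_0}W>\max_{\partial Q_0}W$.
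\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
It suffices to treat $d=3$. In higher dimensions we add the Laplacian in the remaining variables and keep the same functions. Choose $\nu$ with $2/(2-\nu)\le1+\varepsilon$.

Subtract a constant so that $\max W=0$. Extend $U$ and $W$ smoothly outside $Q_0$, so that they are constant near infinity and $\sup_{\bR^3\setminus Q_0}W<0$. Extend $A$ so that (i) still holds. Using a regularized distance, choose a smooth function $J$ on $\bR^3\setminus\Sigma$ that is comparable to $D^{\nu-2}$ and satisfies
\[|\nabla J|\le CJ/D,\qquad A:\nabla^2W\ge2J\ \text{ on }Q_0\setminus\Sigma.\]
Set $j=\inf J>0$ and
\[v=10U,\qquad u=v+W+\lambda j/2.\]

\underline{\emph{Step 1}}: In each class we find a convex, uniformly elliptic $\cH$ with
\begin{equation}\label{eq:needed}
\begin{gathered}
\cH(x,M)=\tr M\ \text{ for }x\in\Sigma,\\
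\cH(x,\nabla^2u)\ge j\ \text{ and }\ \cH(x,\nabla^2v)\le0\ \text{ on }Q_0\setminus\Sigma.
\end{gathered}
\end{equation}

(a) Let $\zeta:\bR\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1/2]$ and $\zeta=1$ on $[1,\infty)$. Set
\[a(x,\theta)=\Id+\zeta\bigl(\theta^2/J(x)\bigr)\bigl(A(x)-\Id\bigr),\]
and $a=\Id$ on $\Sigma$. For bounded $\theta$ we have $a=\Id$ near $\Sigma$, so $a$ is smooth. Where $\nabla_xa\neq0$ we have $\theta^2\ge J/2$, and hence $|\nabla_xa|\le C/D\le C|\theta|^{2/(2-\nu)}$. The square root $\sigma$ obeys the same bound. The choice $\theta^2=J(x)$ gives the inequality for $u$. The inequality for $v$ follows from $\Delta v\le0=A:\nabla^2v$.

(b) Let $\Theta$ consist of $Q_0\setminus\Sigma$ and an isolated point $*$. Choose a continuous function $R$ with $0<R<D/2$ such that $A(y):\nabla^2v(x)\le J(y)$ whenever $|x-y|<R(y)$. Set $a(*)=\Id$, $\cI(x,*)=0$, and
\[a(y)=A(y),\qquad\cI(x,y)=\frac{J(y)}{\bigl(1-|x-y|^2/R(y)^2\bigr)^+},\qquad y\in Q_0\setminus\Sigma.\]
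The cost is continuous into $[0,\infty]$, and its sublevel sets are compact because $J\to\infty$ at $\Sigma$. Assumption \ref{ass:basic} holds with $\Upsilon=\Upsilon_0$. The choice $y=x$ gives the inequality for $u$, and the choice of $R$ gives that for $v$.

(c) Let $\pi$ be smooth and convex, with $\pi(t)=0$ for $t\le-j$ and $\pi(t)=t$ for $t\ge j$. Set
\[\cH(x,M)=\tr M+\pi\bigl((A(x)-\Id):M-J(x)\bigr).\]
For bounded $M$ the last term vanishes near $\Sigma$, so $\cH$ is smooth. It is uniformly elliptic since $0\le\pi'\le1$. Where $\pi'\ne0$ we have $J\le C(1+|M|)$. Therefore
\[|\nabla_x\cH|\le C(1+|M|)/D\le C(1+|M|)^{1+1/(2-\nu)}.\]
The bounds $t\le\pi(t)\le(t+j)^+$ give \eqref{eq:needed}.

\smallskip
\underline{\emph{Step 2}}: Put $h_0=v+W/2-\lambda j/4$. For small $\lambda$ we have on $\bR^3\setminus\Sigma$
\[u-\lambda\cH(x,\nabla^2u)\le h_0-\lambda j/4,\qquad v-\lambda\cH(x,\nabla^2v)\ge h_0+\lambda j/4.\]
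On $Q_0$ this follows from \eqref{eq:needed} and $W\le0$. Outside $Q_0$ it holds because $W$ is bounded away from zero and the Hessians are bounded. Choose $h\in C_b^\infty$ with $|h-h_0|\le\lambda j/4$.

On $\Sigma$, the subsolution condition for $u$ is empty by (iv). The supersolution condition for $v$ holds there by (iii), since $v\ge h$ and $\cH=\tr M$. So $u$ is a subsolution and $v$ is a supersolution. At a maximum point of $W$ we have $\overline f\ge u>v\ge\underline f$. By Remark \ref{rem:classical}, there can be no bounded $C^2$ solution.
\end{proof}

\subsection{A planar profile}\label{sec:planar}

We first construct the functions that will fill the cross-section of a tube. The constant $\eta>0$ below will be fixed in a moment.

\begin{definition}
A pair $(X,Y)$ of symmetric matrices is \emph{good} if $\lmax(Y-sX)>0$ for all $s\ge-1$. It is \emph{very good} if this holds for all $s\in\bR$. A pair $(X',Y')$ is \emph{close} to $(X,Y)$ if
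\[|X'-X|<\eta\qquad\text{and}\qquad Y'>Y-\eta\,\Id.\]
A pair of functions has one of these properties at a point if its pair of Hessians does.
\end{definition}

Closeness imposes no upper bound on $Y'$. If $\tr X<0$, then $Y-sX$ has positive trace for large $s$. This gives the following two observations.
\begin{enumerate}[label=(O\arabic*)]
\item Among pairs with $\tr X<0$, being good is an open condition. It is preserved when $Y$ increases.
\item Let $X$ range over a bounded set with $\tr X\le-1/2$, and let $Y$ be bounded from below. Then $(X,Y)$ is good once $\lmax(Y)$ is large enough. If also $\lmax(X)\ge1/2$, then it is very good once $\lmax(Y)$ is large enough.
\end{enumerate}

We write $[\,l_1(s),\,l_2(s)\,]$ for the pair of diagonal $2\times2$ matrices with $Y-sX=\operatorname{diag}(l_1(s),l_2(s))$. With
\[l(s)=100\bigl(s-\tfrac54\bigr),\qquad l'(s)=50000\bigl(s-\tfrac14\bigr),\qquad p=6\cdot10^{-5},\]
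we have the three convex combinations
\begin{equation}\label{eq:laminate}
\begin{aligned}
[s-1,\,s-1]&=\tfrac1{100}\,[s-1,\,l]+\tfrac{99}{100}\,\bigl[s-1,\,\tfrac{25}{99}\bigr],\\
[s-1,\,l]&=\tfrac12\,\bigl[-4(s+\tfrac14),\,l\bigr]+p\,[l',\,l]+\bigl(\tfrac12-p\bigr)\bigl[\tfrac1{2-4p},\,l\bigr],\\
[l',\,l]&=\tfrac12\,\bigl[l',\,-2000(s+\tfrac54)\bigr]+\tfrac12\,[l',\,2200s+2250].
\end{aligned}
\end{equation}
Within each line the pairs differ in one entry only, and every pair has $\tr X\le-1$. The last pair in each line is good. By (O1) we can fix $\eta\in(0,10^{-3}]$ so small that all pairs close to one of these three are good.

The two remaining end points are
\[(X_+,Y_+)=\bigl[-4(s+\tfrac14),\,l\bigr],\qquad(X_-,Y_-)=\bigl[l',\,-2000(s+\tfrac54)\bigr].\]
They are copies of a single pair. Set
\begin{gather*}
X_0=\operatorname{diag}(1,-25,0),\qquad Y_0=-\tfrac56\operatorname{diag}(1,25,0),\\
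q=\tfrac9{10},\qquad s_\pm=\pm\tfrac12,\qquad c_+=4,\qquad c_-=2000.
\end{gather*}
After adding a zero row and column and permuting the axes, we have
\begin{equation}\label{eq:renormalize}
\frac{X_\pm}{c_\pm}=X_0,\qquad\frac{Y_\pm-s_\pm X_\pm}{q\,c_\pm}=Y_0.
\end{equation}

To realize \eqref{eq:laminate} by functions we use \emph{walls}. Let $\Omega\subseteq\bR^2$ be bounded, open and smooth, and let $\varepsilon,T>0$. There is a smooth function $w$, supported in any prescribed neighbourhood of $\partial\Omega$, with
\[\nabla^2w\ge-\varepsilon\,\Id\ \text{ on }\bR^2,\qquad\lmax(\nabla^2w)>T\ \text{ on }\partial\Omega.\]
To obtain it, cut off a small multiple of $|t|$, mollify at a very small scale, and compose with the signed distance to $\partial\Omega$.

\begin{lemma}[Splitting]\label{lem:split}
Let $(X,Y)=\sum_jp_j(X_j,Y_j)$ be a line of \eqref{eq:laminate}. Let $(\Phi,\Psi)$ be smooth and close to $(X,Y)$ on an open set $O\subseteq\bR^2$, and good outside a compact subset of $O$. Then $(\Phi,\Psi)$ can be modified on a compact subset of $O$ so that $\Delta\Phi<0$ on $O$, and at each point of $O$ the pair is good or close to one of the $(X_j,Y_j)$.
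\end{lemma}

\begin{proof}
By (O2) there is $T_0$ such that a pair $(X',Y')$ is good if $\lmax(Y')\ge T_0$ and it is close to a point of the convex hull of the $(X_j,Y_j)$. Fix $T>T_0+\max_j|Y_j|+2$.

Choose a smooth open set $\Omega$, with compact closure in $O$, that contains the points at which the pair is not good. Add to $\Psi$ a wall $w$ along $\partial\Omega$, with parameters $\varepsilon$ and $T$. For small $\varepsilon$ the pair remains close to $(X,Y)$ on $O$ and good on $O\setminus\Omega$. Let $\Gamma$ be a neighbourhood of $\partial\Omega$ on which $\lmax(\nabla^2w)>T$. Take $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega\setminus\Gamma$.

Let $(i,i)$ be the entry in which the pairs differ. Consider the $1$-periodic step function that takes the value $((X_j-X)_{ii},(Y_j-Y)_{ii})$ on an interval of length $p_j$. It has mean zero, so its mollification equals $(\alpha'',\beta'')$ for smooth periodic $\alpha$ and $\beta$. If the mollification scale is small, there is also a smooth periodic $\gamma$ with $\gamma''\ge-\varepsilon$ everywhere and $\gamma''\ge T$ on the transition intervals. Add
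\[n^{-2}\chi(y)\,\bigl(\alpha(ny_i),\,(\beta+\gamma)(ny_i)\bigr)\]
to the pair. Up to an error $O(1/n)$, the Hessians change only in the entry $(i,i)$, by $\chi\,(\alpha'',\beta''+\gamma'')$.

The original closeness inequalities hold with a margin on compact subsets of $O$. For small $\varepsilon$ and large $n$, the new pair is thus everywhere close to a point of the convex hull. In particular $\Delta\Phi<0$. It is good on $\Gamma$, and at those points of $\Omega\setminus\Gamma$ for which $ny_i$ lies in a transition interval. At all other points of $\Omega$ it is close to some $(X_j,Y_j)$.
\end{proof}

Let $B$ be the open unit disc.

\begin{lemma}[Planar profile]\label{lem:profile}
There are smooth functions $\Phi,\Psi$ on $\bR^2$, disjoint open sets $O_\pm\subseteq B$ and compact sets $K_\pm\subseteq O_\pm$ with the following properties.
\begin{enumerate}[(i)]
\item $\Delta\Phi\le0$ on $\bR^2$ and $\Delta\Phi<0$ on $\overline B$. Outside $B$ we have $\Delta(\Psi-s\Phi)\ge0$ for all $s\ge-1$.
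\item The functions $\Phi+m\log|\xi|$ and $\Psi+m'\log|\xi|$ are constant for $|\xi|\ge2$, where $m>0$ and $1-\eta\le m'/m\le1$.
\item $(\Phi,\Psi)$ is good on $\overline B\setminus(K_+\cup K_-)$.
\item $(\Phi,\Psi)$ is close to $(X_\pm,Y_\pm)$ on $O_\pm$, and very good on $O_\pm\setminus K_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take smooth radial functions $0\le\varphi\le2$ and $0\le\psi\le5$ such that
\begin{itemize}
\item $\varphi=2$ for $|\xi|\le1$, and $\varphi=0$ for $|\xi|\ge1+\varepsilon$;
\item $\psi=5$ for $\bigl||\xi|-1\bigr|\le\varepsilon$, and $\psi=0$ for $\bigl||\xi|-1\bigr|\ge2\varepsilon$.
\end{itemize}
Let $\Phi$ and $\Psi$ be smooth radial solutions of $\Delta\Phi=-\varphi$ and $\Delta\Psi=\psi-\varphi$. For $s\ge-1$, the function $\Delta(\Psi-s\Phi)=(s-1)\varphi+\psi$ is at least $1$ for $\bigl||\xi|-1\bigr|\le\varepsilon$, and non-negative further out. This gives (i). Since $\int\psi=O(\varepsilon)$, (ii) holds for small $\varepsilon$.

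On $B$ we have $\nabla^2\Phi=-\Id$, and the eigenvalues of $\nabla^2(\Psi-\Phi)$ are $O(\varepsilon)$ and $\psi+O(\varepsilon)$. So the pair is close to $[s-1,s-1]$ on $B$, and it is good near $\partial B$.

Now apply Lemma \ref{lem:split} to the three lines of \eqref{eq:laminate} in turn, starting with $O=B$. After each application, the points at which the pair is not good form a compact set. It is covered by the open sets on which the pair is close to the various $(X_j,Y_j)$. These sets are disjoint, so each contains a compact part of it, and the lemma can be applied again. In the end, the points that are not good form two compact sets, in neighbourhoods of which the pair is close to $(X_+,Y_+)$ and $(X_-,Y_-)$ respectively.

Enclose these compact sets in smooth open sets $O_\pm$, relatively compact in those neighbourhoods. Add to $\Psi$ a wall along $\partial O_\pm$, with small $\varepsilon$ and large $T$. This preserves all properties obtained so far, and by (O2) the pair becomes very good near $\partial O_\pm$. Let $K_\pm$ be $O_\pm$ with a thin layer along its boundary removed.
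\end{proof}

\subsection{One generation of cubes}\label{sec:generation}

We fix some constants that depend only on the profile. Choose $S\ge1$ such that $\Delta(\Psi-s\Phi)\ge1$ on $\overline B$ for $s\ge S$, and set $L=100+2S$.

Call a closed square of the grid $\ell_0\bZ^2$ \emph{marked}, with sign $\pm$, if it meets $K_\pm$. Take $\ell_0$ so small that for each marked square, the concentric square of triple size lies in $O_\pm$. Let $Z$ be the interior of the union of the marked squares, and $Z^*$ the union of the tripled squares. By Lemma \ref{lem:profile} and compactness, and since $X_\pm$ is indefinite, there is $c_0\in(0,1)$ with
\begin{equation}\label{eq:margin}
\lmax\bigl(\nabla^2(\Psi-s\Phi)\bigr)\ge c_0(1+|s|)\quad
\begin{cases}
\text{on }Z^*\setminus Z,&s\in\bR,\\
\text{on }\overline B\setminus Z,&s\in[-1,S].
\end{cases}
\end{equation}

Set $\varepsilon_0=10^{-3}\min\{c_0,\eta\}$. There are $\tau\in(0,1/4)$ and $\omega\in C_c^\infty((-1,2)^3)$ such that
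\begin{equation}\label{eq:omega}
\begin{gathered}
|\omega|\le\varepsilon_0,\qquad\nabla^2\omega\ge-\varepsilon_0\Id,\qquad\partial_1^2\omega\ge0\ \text{ if }x_1\notin(0,1),\\
\partial_i^2\omega\ge2000(L+25)\ \text{ if }x\in Q_0\text{ and }x_i\notin(\tau,1-\tau).
\end{gathered}
\end{equation}
Indeed, take $\omega=\sum_i\beta(x_i)\prod_{j\ne i}\zeta(x_j)$. Here $\zeta\in C_c^\infty(-1,2)$ is non-negative, at least $1$ on $[0,1]$, and has $\zeta''\ge0$ outside $(0,1)$. The function $\beta$ is a small multiple of $(t(1-t))^+$, mollified at a very small scale with an even unimodal kernel.

\begin{definition}[Model pair]
A pair $(U,W)$ of smooth functions on $Q_0$ is a \emph{model pair} if it is everywhere close to $(X_0,Y_0)$, and $\partial_i^2W\ge L$ whenever $x_i\notin(\tau,1-\tau)$, for $i=1,2,3$.
\end{definition}

\begin{proposition}\label{prop:generation}
For every small $\rho>0$ there are functions $\widehat U,\widehat W\in C_c^\infty((0,1)^3)$, numbers $\ell,\delta_\pm>0$, and finitely many closed cubes $Q\subseteq[\tau/4,1-\tau/4]^3$ of side $\ell$ with disjoint interiors. Each cube carries a sign $\pm$ and a similarity $T_Q:Q_0\to Q$. For every model pair $(U,W)$, the functions $U'=U+\widehat U$ and $W'=W+\widehat W$ satisfy:
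\begin{enumerate}[(a)]
\item $\Delta U'\le-1/4$ and $\partial_1^2U'\ge1/2$ on $Q_0$.
\item Outside the cubes, $\lmax(\nabla^2(W'-sU'))\ge1/10$ for all $s\in\bR$.
\item For each cube $Q$, the following is again a model pair:
\[\Bigl(\frac{U'\circ T_Q}{\delta_\pm},\ \frac{(W'-s_\pm U')\circ T_Q}{q\,\delta_\pm}\Bigr).\]
\end{enumerate}
As $\rho\to0$, the quantities $\|\widehat U\|_\infty$, $\|\widehat W\|_\infty$, $\ell$, $\delta_\pm$ and $\log\delta_\pm/\log\ell$ tend to zero.
\end{proposition}

\begin{proof}
We give the construction in Step 1, verify (a) and (c) in Step 2, and verify (b) in Step 3. All error terms refer to $\rho\to0$ and are uniform over model pairs.

\smallskip
\underline{\emph{Step 1}}: Choose a radial function $0\le g\in C_c^\infty(\bR^2)$ with
\[23\le\sum_{z\in\bZ^2}g(\cdot-z)\le23.5.\]
A sufficiently spread-out bump of integral $23.25$ will do. Let $V$ be a smooth radial solution of $\Delta V=g$. Define $\mu>0$ by requiring that $V-\mu m\log|y|$ is constant for large $|y|$. By Lemma \ref{lem:profile}(ii), with suitable additive constants the functions
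\[\Phi_\rho=V+\mu\Phi(\cdot/\rho)+\text{const},\qquad\Psi_\rho=\tfrac{m'}mV+\mu\Psi(\cdot/\rho)+\text{const}\]
are supported in a fixed disc. They are bounded by $C|\log\rho|$. Set
\[r=|\log\rho|^{-1},\qquad N=\mu\rho^{-2},\qquad\ell=\ell_0r\rho,\qquad\delta_\pm=c_\pm N\ell^2=c_\pm\mu\ell_0^2r^2.\]

Write $x=(x_1,y)$ with $y\in\bR^2$, and let $z$ range over $r\bZ^2\cap[\tau/2,1-\tau/2]^2$. Put $\xi_z=(y-z)/(r\rho)$, and call the sets $\{|\xi_z|\le1\}$ the \emph{tubes}.

The cubes of the proposition are all products $I\times(z+r\rho P)$. Here $P$ is a marked square, whose sign the cube inherits, and $I$ is a closed interval of the grid $\ell\bZ$ that meets $[\tau,1-\tau]$. Let $I^*$ be the union of these intervals, and write each cube as $Q=x_Q+\ell Q_0$. The similarity $T_Q$ permutes the axes as in \eqref{eq:renormalize}, sending the third axis to the direction of $x_1$.

Fix $\chi\in C_c^\infty((0,1);[0,1])$ with $\chi=1$ on $[\tau/4,1-\tau/4]$. Define $\widehat W=\widehat W_1+\widehat W_2$ and
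\begin{gather*}
\widehat U=\chi(x_1)\,r^2\sum_z\Phi_\rho\Bigl(\frac{y-z}r\Bigr),\qquad
\widehat W_1=\chi(x_1)\,r^2\sum_z\Psi_\rho\Bigl(\frac{y-z}r\Bigr),\\
\widehat W_2=N\ell^2\sum_Q\omega\Bigl(\frac{x-x_Q}\ell\Bigr).
\end{gather*}
These sums have bounded overlap. Hence $\widehat U$, $\widehat W_1$, $\widehat W_2$, $\partial_1^2\widehat U$ and $\partial_1^2\widehat W_1$ are $O(r)$, and the last assertion of the proposition follows. Moreover
\begin{equation}\label{eq:W2}
\nabla^2\widehat W_2\ge-27\varepsilon_0N\,\Id,
\end{equation}
and on the support of $\widehat W_2$ we have $\chi=1$ and $\xi_z\in Z^*$ for some $z$.

\smallskip
\underline{\emph{Step 2}}: Let $G(y)=\sum_zg((y-z)/r)$. Then $0\le G\le23.5$, and $G\ge23$ on $[\tau,1-\tau]^2$. We have $|\Delta U+24|<3\eta$ and $\Delta\Phi\le0$. Therefore $\Delta U'\le\Delta U+\chi G+O(r)\le-1/4$. Together with $\partial_1^2U'\ge1-\eta-O(r)$ this proves (a).

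In a tube, and for $x_1\in I^*$, the profile dominates all other terms. Regarding its Hessians as $3\times3$ matrices with zero first row and column, we have
\begin{equation}\label{eq:tube}
\begin{aligned}
N^{-1}\nabla^2U'&=\nabla^2\Phi(\xi_z)+o(1),\\
N^{-1}\nabla^2W'&\ge\nabla^2\Psi(\xi_z)+N^{-1}\nabla^2\widehat W_2-o(1)\,\Id.
\end{aligned}
\end{equation}
Combine this with Lemma \ref{lem:profile}(iv), \eqref{eq:renormalize} and \eqref{eq:W2}. The Hessian of the first function in (c) is within $\eta/4+o(1)$ of $X_0$. The Hessian of the second is at least
\[Y_0-\frac{\frac32\eta+27\varepsilon_0+o(1)}{4q}\,\Id\ \ge\ Y_0-\frac\eta2\,\Id.\]
Near the faces, the term of $\widehat W_2$ that belongs to $Q$ itself contributes at least $2000(L+25)/(qc_\pm)\ge L+25$ to the normal second derivative. This proves (c).

\smallskip
\underline{\emph{Step 3}}: Let $x$ lie outside the cubes. We will use the identity
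\begin{multline}\label{eq:trace}
\Delta(W'-sU')=\Bigl[\Delta W-\Delta U-\bigl(1-\tfrac{m'}m\bigr)\chi G\Bigr]+(1-s)(\Delta U+\chi G)\\
+\Bigl[\chi N\sum_z\Delta(\Psi-s\Phi)(\xi_z)+\Delta\widehat W_2\Bigr]+O(r)(1+|s|).
\end{multline}
Since $\tr(Y_0-X_0)=7/3$, the first bracket is at least $7/3-30\eta\ge2.3$. For $s\ge1$ the second term is at least $(s-1)/4$.

Suppose first that $x_1\in I^*$ and $x\in\operatorname{supp}\widehat W_2$. Then $\xi_z\in Z^*\setminus Z$ for some $z$, and (b) follows from \eqref{eq:margin}, \eqref{eq:W2} and \eqref{eq:tube}.

At all other points $\partial_1^2\widehat W_2\ge0$, by \eqref{eq:omega}. We distinguish five cases.
\begin{enumerate}[(1)]
\item Let $s\le-1$. Then
\[\partial_1^2(W'-sU')\ge-\tfrac56+|s|-(\eta+O(r))(1+|s|)\ge\tfrac1{10}.\]
\item Let $s\ge S$. The last bracket in \eqref{eq:trace} is non-negative, by Lemma \ref{lem:profile}(i), the choice of $S$ and \eqref{eq:W2}. So the trace is at least $1$.
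\item Let $s\in[-1,S]$ and $x_1\notin I^*$. Then $\partial_1^2(W'-sU')\ge L-2S-O(r)\ge1$.
\item Let $s\in[-1,S]$ and $x_1\in I^*$, with $x$ in a tube. Then $\xi_z\in\overline B\setminus Z$, and \eqref{eq:margin} and \eqref{eq:tube} apply.
\item Let $s\in[-1,S]$ and $x_1\in I^*$, with $x$ outside the tubes. The last bracket in \eqref{eq:trace} is non-negative by Lemma \ref{lem:profile}(i). If $y\in[\tau,1-\tau]^2$, then $G\ge23$ and the second term is at least $-2.01$, so the trace is at least $1/4$. Otherwise $\Delta W\ge L-22$ and the second term is at least $-49$, so the trace is at least $1$.
\end{enumerate}
In case (5) with $y\in[\tau,1-\tau]^2$, we pass from the trace to the eigenvalue as follows. If $s\ge-1/2$, then the second term is at least $-1.51$, so the trace is at least $3/4$. If $s<-1/2$, then $\partial_1^2W$ contributes to the trace. Either $\partial_1^2(W'-sU')\ge1/10$ and we are done, or $s\ge-0.94$ by the lower bound $-\frac56-s-2\eta-O(r)$ for this entry. In the latter case the second term is at least $-1.95$ and the trace is at least $0.3$. As $\lmax$ is at least one third of the trace, (b) holds in all cases.
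\end{proof}

\subsection{The iteration}\label{sec:iteration}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
\underline{\emph{Step 1}}: We construct $U$, $W$ and $\Sigma$. With $x_c$ the centre of $Q_0$, set
\[U_0=\tfrac12\ip{X_0x}{x},\qquad W_0=\tfrac12\bigl\langle(Y_0-\tfrac\eta2\Id)(x-x_c),\,x-x_c\bigr\rangle+\omega.\]
By \eqref{eq:omega} this is a model pair, and $W_0(x_c)\ge\max_{\partial Q_0}W_0+\eta/20$. Fix $\rho$ in Proposition \ref{prop:generation} so small that
\begin{equation}\label{eq:rho}
4\ell^2\le\delta_\pm\le\tfrac12,\qquad q\delta_\pm\ge\ell^\nu,\qquad15\|\widehat U\|_\infty+\|\widehat W\|_\infty\le10^{-3}\min\{\eta,\tau^2\}.
\end{equation}

We define smooth functions $U_k,W_k$ and cubes of generation $k$, of side $\ell^k$. Each such cube $Q$ carries a similarity $T_Q:Q_0\to Q$ and numbers $\delta_Q,s_Q$ for which
\begin{equation}\label{eq:normalized}
U^Q=\frac{U_k\circ T_Q}{\delta_Q},\qquad W^Q=\frac{(W_k-s_QU_k)\circ T_Q}{q^k\delta_Q}
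\end{equation}
is a model pair. Generation $0$ consists of $Q_0$, with $\delta_{Q_0}=1$ and $s_{Q_0}=0$. On each cube $Q$ of generation $k$ set
\[U_{k+1}=U_k+\delta_Q\,\widehat U\circ T_Q^{-1},\qquad W_{k+1}=W_k+\delta_Q\bigl(s_Q\widehat U+q^k\widehat W\bigr)\circ T_Q^{-1},\]
and make no change elsewhere. The children of $Q$ are the images under $T_Q$ of the cubes of Proposition \ref{prop:generation}. A child of sign $\pm$ receives the composed similarity and the numbers $\delta_Q\delta_\pm$ and $s_Q+q^ks_\pm$. By part (c) of that proposition the induction continues. Since $q=9/10$, we always have
\[|s_Q|\le5.\]

By \eqref{eq:rho}, $U_k$ and $W_k$ converge uniformly to functions $U$ and $W$, and $|W-W_0|\le\eta/100$. This gives (v). Each $U_k$ is superharmonic by part (a), which gives (iii).

Let $\Sigma$ be the set of points that lie in a cube of every generation. The function $W_1$ has an interior maximum, so by part (b) the family of children is not empty. Every cube therefore meets $\Sigma$. Outside $\Sigma$ the sequences are locally eventually constant, so $U$ and $W$ are smooth there.

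\smallskip
\underline{\emph{Step 2}}: We prove (iv). Let $x\in\Sigma$. For each $k$ there is a cube $Q$ of generation $k$ with $T_Q^{-1}x\in[\tau/4,1-\tau/4]^3$. By \eqref{eq:rho}, the function $\delta_Q^{-1}(W+10U)\circ T_Q$ differs by at most $2\cdot10^{-3}\tau^2$ from
\[q^kW^Q+(10+s_Q)U^Q.\]
The latter has second derivative at least $3$ in the first coordinate, because $10+s_Q\ge5$. Hence the second difference of $W+10U$ at $x$, for a suitable increment of length $\tau\ell^k/4$, is at least $\delta_Q\tau^2/8$. Since $\delta_Q\ell^{-2k}\ge4^k$, no $C^2$ function can touch from above at $x$.

\smallskip
\underline{\emph{Step 3}}: We bound the derivatives. From now on, constants may depend on $\rho$. Let $b_k$ be the largest supremum norm of a second or third derivative of the functions \eqref{eq:normalized} in generation $k$. Then
\[b_{k+1}\le\frac{3\ell^2}{2q\min\delta_\pm}\,(b_k+C)\le\tfrac12(b_k+C),\]
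so the $b_k$ are bounded.

Let $x\in Q_0\setminus\Sigma$, and let $Q$ be a cube of the largest generation $k$ that contains $x$. Then $D(x)$ is comparable to $\ell^k$. The supports of $\widehat U$ and $\widehat W$ stay away from $\partial Q_0$. So on a ball of radius $c\ell^k$ around $x$, the pair $(U,W)$ equals $(U_k,W_k)$ plus the increment that belongs to $Q$. For $k\ge1$ this ball lies in the parent of $Q$. Consequently the normalized Hessians
\[X=\frac{\ell^{2k}}{\delta_Q}\nabla^2U,\qquad Y=\frac{\ell^{2k}}{q^k\delta_Q}\nabla^2(W-s_QU)\]
are bounded by $C$ on the ball, with gradients bounded by $C\ell^{-k}$. By parts (a) and (b) of Proposition \ref{prop:generation}, their values at $x$ lie in the compact set
\begin{multline*}
\mathcal K=\bigl\{(X,Y)\ \big|\ |X|,|Y|\le C,\ \tr X\le-\tfrac14,\ \lmax(X)\ge\tfrac12,\\
\lmax(Y-sX)\ge\tfrac1{10}\text{ for all }s\in\bR\bigr\}.
\end{multline*}

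\underline{\emph{Step 4}}: We construct $A$. Let $(X,Y)\in\mathcal K$. The line $Y+\bR X$ does not meet the cone of negative semi-definite matrices. As $X$ is indefinite, these two closed convex sets have no common direction of recession, so they can be strictly separated. This gives $A_0\ge0$ with $A_0:X=0$ and $A_0:Y>0$. Adding a small positive definite matrix orthogonal to $X$, we may assume $A_0>0$.

For $(X',Y')$ near $(X,Y)$, the matrix
\[A'=A_0-\frac{A_0:X'}{\tr X'}\,\Id\]
is positive definite and satisfies $A':X'=0$ and $A':Y'>0$. Since $\mathcal K$ is compact, finitely many matrices $A_0$ suffice, and the size of the neighbourhood and all bounds are uniform.

By Step 3, each ball $B(x,cD(x))\cap Q_0$, with $c$ small, thus carries a smooth matrix field that satisfies (i), as well as
\[A':\nabla^2U=0,\qquad A':\nabla^2W\ge C^{-1}q^k\delta_Q\ell^{-2k}\ge C^{-1}\ell^{k(\nu-2)}.\]
The last inequality uses \eqref{eq:rho}. We glue these fields by a Whitney partition of unity, with bounded overlap and gradients of order $1/D$. This preserves the gradient bound in (i), and the other conditions in (i) and (ii) are convex. The proof is complete.
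\end{proof}

\appendix

\section{Regularity of the Hamiltonian}\label{app:regularity}

\begin{lemma}
Under Assumption \ref{ass:basic}, the Hamiltonian \eqref{eq:H} is finite and continuous, and the supremum is attained.
\end{lemma}

\begin{proof}
By (A1) and (A3), $\cH$ is a supremum of continuous functions with values in $[-\infty,\infty)$, so it is lower semi-continuous. Let $(x,p,M)$ range over a compact set. Then $|\Lambda|\le\cI/2+C$ by (A3), and $\cH\ge-C$ by (A2). Only controls with $\cI\le4C$ matter, and these lie in a compact set. The supremum of the upper semi-continuous function $\Lambda-\cI$ over a compact set is attained and is upper semi-continuous.
\end{proof}

\section{Donsker-Varadhan costs}\label{app:DV}

We verify (S2) for the two cost functionals of \cite{KS}. The functional of a finite jump process is locally bounded and equicontinuous in $x$ by \cite[Proposition 5.9]{KS} and its proof, so (S2) is immediate.

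The second functional belongs to the generator $\frac12\nabla\cdot(A_x\nabla)+B_x\cdot\nabla$ on a compact manifold, where $A_x$ is positive definite and $x\mapsto(A_x,B_x)$ is continuous in the supremum norm. As recalled in the proof of \cite[Proposition 5.10]{KS}, $\cI(x,\theta)$ is finite exactly when $\theta=g^2\dd z$ with $g\in H^1$. In that case $\|\nabla g\|_2^2\le C(1+\cI(x,\theta))$, locally uniformly in $x$. Write the positive test functions as $e^\phi$ and integrate by parts. This gives
\[\cI(x,\theta)=\sup_\phi\int\Bigl[\ip{A_x\nabla g-gB_x}{g\nabla\phi}-\tfrac12\ip{A_x\,g\nabla\phi}{g\nabla\phi}\Bigr]\dd z.\]
For $x$ in a compact set, the supremum may be restricted to $\|g\nabla\phi\|_2\le C(1+\|\nabla g\|_2)$. It follows that
\[|\cI(x,\theta)-\cI(y,\theta)|\le C\bigl(\|A_x-A_y\|_\infty+\|B_x-B_y\|_\infty\bigr)\bigl(1+\cI(x,\theta)\bigr),\]
which is (S2).

\end{document}
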